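# A short proof of the Parnovski–Shterenberg small-coupling theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parnovski and Shterenberg proved three theorems about $-d^2/dx^2+\varepsilon V$ with almost-periodic $V$ as $\varepsilon\to0$. They concern complete expansions of the gap edges, complete expansions of the integrated density of states, and an uncountable null set of energies at which no expansion exists. We derive all three from one elementary inequality for the rotation number. The proof also shows that the exceptional set is residual and has Hausdorff dimension zero.

## 1. Introduction

### Setting

Put $e_\theta(x)=e^{2i\theta x}$. Let $\Theta\subset\mathbb R$ be a symmetric set of $2l+1$ points containing $0$. Let $\Theta_m=\Theta+\dots+\Theta$ ($m$ terms) and $\Gamma=\bigcup_m\Theta_m$. Let $Z(\theta)$ be the least $m\ge1$ with $\theta\in\Theta_m$. Note that $\#\Theta_m\le(2m+1)^l$. We call $\Theta$ *Diophantine* if there are $c,\omega_0>0$ such that $|\theta|\ge cm^{-\omega_0}$ whenever $0\ne\theta\in\Theta_m$.

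As in [PS], the potential $V=\sum V_\theta e_\theta$ is real and of one of two types.

- **(Q)** The sum is over $\Theta$. No arithmetic condition is imposed.
- **(S)** The sum is over $\Gamma$, the set $\Theta$ is Diophantine, and $V_\theta=O(Z(\theta)^{-j})$ for every $j$.

Set $V_\theta=0$ for all other $\theta$, and $\tau=V_0$. Let $N(\lambda,\varepsilon)$ be the integrated density of states of $-d^2/dx^2+\varepsilon V$, and put
$$\rho(\lambda,\varepsilon)=\pi N(\lambda,\varepsilon).$$
All asymptotics are for $\varepsilon\downarrow0$.

In case (Q) every $k>0$ is called *admissible*. In case (S), $k>0$ is admissible if $\Theta\cup\{\pm k\}$ is Diophantine. Every positive $k\in\Gamma$ is admissible, since then $\Theta\cup\{\pm k\}\subset\Theta_{Z(k)}$. For such $k$ put
$$\nu=V_k,\quad s=\sum_{\theta\ne0,k}\frac{|V_\theta|^2}{4\theta(k-\theta)},\quad g=\sum_{\theta\ne0,k}\frac{V_\theta V_{k-\theta}}{4\theta(k-\theta)},\quad \Delta=\tau s-\operatorname{Re}(\nu\bar g).$$
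Here $s$ and $g$ are the quantities $s_2(0)$ and $g_2(0)$ of [PS], with $g$ taken at the same frequency $+k$ as $\nu$.

### The theorems

**Theorem 1 (gaps).** *Assume (Q) or (S), and let $0<k\in\Gamma$. Then $\{\lambda:\rho(\lambda,\varepsilon)=k\}$ is an interval $[E_-,E_+]$ whose interior is a (possibly empty) spectral gap. The edges $E_\pm$, and hence the length, have complete asymptotic expansions in nonnegative integer powers of $\varepsilon$, and*
$$E_\pm=k^2+(\tau\pm|\nu|)\varepsilon+O(\varepsilon^2).$$

**Theorem 2 (density of states).** *Assume (Q) or (S), and fix $\lambda$.*

*(a) If $\lambda<0$, then $\rho=0$ for small $\varepsilon$.*

*(b) If $\lambda=k^2$ with $k\notin\Gamma$ admissible, then $\rho\sim k+\sum_{j\ge1}c_j\varepsilon^j$.*

*(c) Let $\lambda=k^2$ with $0<k\in\Gamma$. Say that $\rho$ is* locked *if $\rho=k$ for all small $\varepsilon$. Say that it has* type $m$ *if*
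$$\rho\sim k+\varepsilon^{m/2}\sum_{j\ge0}c_j\varepsilon^j,\qquad c_0\ne0,$$
*and* type $\infty$ *if $\rho-k=O(\varepsilon^M)$ for every $M$. Then:*

| Condition | Behaviour | Case in [PS, Thm 2.3] |
|---|---|---|
| $\lvert\tau\rvert<\lvert\nu\rvert$ | locked | (iii a) |
| $\lvert\tau\rvert>\lvert\nu\rvert$ | type 2 | (iii b), (iv b) |
| $\lvert\tau\rvert=\lvert\nu\rvert\ne0$, $\Delta<0$ | locked | (iii a) |
| $\lvert\tau\rvert=\lvert\nu\rvert\ne0$, $\Delta>0$ | type 3 | (iii c) |
| $\lvert\tau\rvert=\lvert\nu\rvert\ne0$, $\Delta=0$ | type $m$, $4\le m\le\infty$ | (iii d) |
| $\tau=\nu=0$, $s^2<\lvert g\rvert^2$ | locked | (iv a) |
| $\tau=\nu=0$, $s^2>\lvert g\rvert^2$ | type 4 | (iv c) |
| $\tau=\nu=0$, $s^2=\lvert g\rvert^2$ | type $m$, $5\le m\le\infty$ | (iv d) |

*The sign of $c_0$ is that of $-\tau$ if $\tau\neq0$, and that of $-s$ if $\tau=0\ne s$.*

*(d) Let $\lambda=0$.*

- *If $\tau>0$, then $\rho=0$ for small $\varepsilon$.*
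- *If $\tau<0$, then $\rho\sim\varepsilon^{1/2}\big(|\tau|^{1/2}+\sum_{j\ge1}c_j\varepsilon^j\big)$.*
- *If $\tau=0$ and $V\not\equiv0$, then $\rho\sim\varepsilon\sum_{j\ge0}c_j\varepsilon^j$ with $c_0>0$.*

Say that $\rho(\lambda,\cdot)$ has a *complete power expansion* if, for every $M$, it is a finite linear combination of real powers of $\varepsilon$ up to $O(\varepsilon^M)$. The *super-resonance set* $\mathcal S$ consists of the $\lambda$ for which this fails. The next theorem and its proof are unchanged if only powers of $\varepsilon^{1/2}$ are allowed.

**Theorem 3 (super-resonances).** *Assume (S).*

*(a) The set $\mathcal S$ has Hausdorff dimension zero, and hence measure zero.*

*(b) Suppose that $\{\theta:V_\theta\ne0\}$ is dense in $\mathbb R$. Then for every $\lambda$ in a dense $G_\delta$ subset of $(0,\infty)$, there are no $c\in\mathbb R$ and $\alpha>1$ such that*
$$\rho(\lambda,\varepsilon)=\sqrt\lambda+c\varepsilon+O(\varepsilon^\alpha).\tag{1}$$
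*These $\lambda$ belong to $\mathcal S$, so $\mathcal S$ is uncountable.*

In [PS] it is assumed that $V$ is not periodic and that $V_\theta\neq0$ for all $\theta\in\Gamma\setminus\{0\}$. This implies the hypothesis of (b), because a non-cyclic subgroup of $\mathbb R$ is dense.

### Previous work

These statements contain the main results of Parnovski and Shterenberg [PS, Theorems 2.1, 2.3, 2.4], with two necessary corrections: the term $\tau\varepsilon$ in Theorem 1, and the sign of $c_0$ in Theorem 2. Both are explained in Section 6.

The proof in [PS] uses a pseudodifferential gauge transform with cut-offs to resonance zones, followed by a case-by-case study of the resulting band functions. In case (S) it also needs an $\varepsilon$-dependent truncation of $V$, a lemma from earlier work that glues expansions on dyadic intervals, and a multiscale construction of exceptional energies. I know of no other proof of their results on the density of states.

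More is known about gap edges when $V$ is analytic with Diophantine frequencies. Broer and Simó [BS] studied them by averaging. Broer, Puig and Simó [BPS] proved that they are $C^\infty$ in a small coupling, using averaging and KAM reducibility. Puig and Simó [PuS] proved analyticity by a KAM scheme.

### What is new

The main contribution is the proof. Lemma 1 traps $\rho$ between two explicit square roots. The inequality is uniform inside a gap, at its edges and just outside it, and its proof is the same for (Q) and (S). Theorem 1 follows by a short induction, Theorem 2 by reading off the leading term of one power series, and Theorem 3 by a covering estimate and Baire's theorem. No gauge transform, resonance zones, gluing or KAM theory is needed.

The conclusions are also somewhat stronger. Theorem 2 includes case (S). Theorem 3(a) answers the question about the dimension of $\mathcal S$ in [PS, Remark 4.12], and Theorem 3(b) replaces "uncountable" by "residual".

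The tools are classical. The recursion (3) is Krylov–Bogoliubov averaging [BM] in the linear form associated with Shtokalo. The use of averaging together with the rotation number near a gap goes back to Moser and Pöschel [MP] and to [BPS].

### Standard facts

We use three general facts, valid for every real almost-periodic potential and every size of coupling. For the first two see Johnson and Moser [JM]. The third is Sturm's comparison theorem.

- **(F1)** If $u\not\equiv0$ is a real solution of $-u''+\varepsilon Vu=\lambda u$ and $\kappa>0$, then $\rho=\lim_{x\to\infty}x^{-1}\arg(u'+i\kappa u)$, with a continuous branch of the argument. (Changing $\kappa$ changes the argument by a bounded amount.)
- **(F2)** The function $\rho$ is continuous and nondecreasing in $\lambda$. The spectrum is the set of points near which it is not constant.
- **(F3)** Increasing the potential does not increase $\rho$.

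With $K=\sup|V|$ and $y_+=\max(y,0)$, (F3) gives
$$\sqrt{(\lambda-\varepsilon K)_+}\le\rho(\lambda,\varepsilon)\le\sqrt{(\lambda+\varepsilon K)_+}.\tag{2}$$

## 2. The basic inequality

Fix $k$, either admissible or zero. In case (Q), let $\mathcal A$ be the algebra of all trigonometric polynomials. In case (S), let $\mathcal A$ consist of the series $f=\sum f_\theta e_\theta$ with $\sum Z(\theta)^j|f_\theta|<\infty$ for all $j$. In this definition only, the frequency group and $Z$ are those generated by $\Theta\cup\{\pm k\}$.

In both cases $\mathcal A$ consists of bounded functions and contains $V$ and $e_{\pm k}$. It is closed under conjugation, under products (as $Z$ is subadditive), and under the operations
$$\langle f\rangle=f_0,\qquad Jf=\sum_{\theta\ne0}\frac{f_\theta}{2i\theta}e_\theta .$$
In case (S), closure under $J$ follows from the Diophantine condition. We have $(Jf)'=f-\langle f\rangle$ and $\langle Jf\rangle=0$, and $J$ preserves real functions.

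Let $A(x)$ be a real $2\times2$ matrix with entries in $\mathcal A$, acting on $\mathbb R^2=\mathbb C$. Define $P_0=I$ and, for $n\ge1$,
$$B_n=\langle AP_{n-1}\rangle,\qquad P_n=J\Big(AP_{n-1}-\sum_{j=1}^nP_{n-j}B_j\Big).\tag{3}$$
The expression in parentheses has mean zero, since $\langle P_m\rangle=0$ for $m\ge1$. It therefore equals $P_n'$.

Each $B_n$ is a constant real-linear map, so it can be written as
$$B_nz=i(\alpha_nz+b_n\bar z),\qquad \alpha_n,b_n\in\mathbb C.$$
Put $a_n=\operatorname{Re}\alpha_n$, and form the formal series $a=\sum_{n\ge1}a_n\varepsilon^n$ and $b=\sum_{n\ge1}b_n\varepsilon^n$. A superscript $[M]$ denotes truncation after $\varepsilon^M$. For $\alpha\in\mathbb R$ and $\beta\in\mathbb C$, let
$$R(\alpha,\beta)=\operatorname{sgn}(\alpha)\sqrt{(\alpha^2-|\beta|^2)_+}.$$

**Lemma 1.** *For each $\varepsilon$, let $z$ be a nonzero solution of $z'=\varepsilon Az$ for which $r(\varepsilon)=\lim_{x\to\infty}x^{-1}\arg z(x)$ exists. For every $M\ge1$ there is $C$ such that, for small $\varepsilon$,*
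$$R\big(a^{[M]}-C\varepsilon^{M+1},\,b^{[M]}\big)\le r(\varepsilon)\le R\big(a^{[M]}+C\varepsilon^{M+1},\,b^{[M]}\big).\tag{4}$$
*If $A$ is a polynomial in a real parameter $t$, then so are $a_n$ and $b_n$, and (4) is uniform for bounded $t$.*

*Proof.* Put $P=\sum_{n=0}^M\varepsilon^nP_n$ and $B=\sum_{n=1}^M\varepsilon^nB_n$. By (3),
$$\varepsilon AP-P'=PB+O(\varepsilon^{M+1})$$
uniformly in $x$. For small $\varepsilon$ we have $\|P-I\|\le\frac12$. Then $w=P^{-1}z$ satisfies
$$w'=\big(B+O(\varepsilon^{M+1})\big)w,\qquad |z/w-1|\le\tfrac12 .$$
So $\varphi=\arg w$ differs from $\arg z$ by a bounded function, and
$$\varphi'=\operatorname{Im}(w'/w)=a^{[M]}+\operatorname{Re}\big(b^{[M]}e^{-2i\varphi}\big)+O(\varepsilon^{M+1}).$$
By the comparison principle for scalar equations, for $x\ge0$ the function $\varphi$ lies between the two solutions of
$$\psi'=\alpha+\operatorname{Re}(\beta e^{-2i\psi}),\qquad\psi(0)=\varphi(0),$$
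with $\alpha=a^{[M]}\pm C\varepsilon^{M+1}$ and $\beta=b^{[M]}$.

If $|\alpha|\le|\beta|$, the right side is periodic in $\psi$ and has a zero, so $\psi$ is bounded. Otherwise $\psi$ moves by $\pi$, in the direction $\operatorname{sgn}\alpha$, on every interval of length
$$\int_0^\pi\frac{d\psi}{|\alpha|+|\beta|\cos2\psi}=\frac{\pi}{\sqrt{\alpha^2-|\beta|^2}}.$$
In both cases $\psi(x)/x\to R(\alpha,\beta)$, which proves (4). The last assertion holds because (3) preserves polynomial dependence on $t$. ∎

**Lemma 2.** *Let $D=a^2-b\bar b$, a real formal series. If $D=0$, then $r=O(\varepsilon^M)$ for every $M$. Otherwise let $d\varepsilon^m$ be its leading term.*

- *If $d<0$, then $r=0$ for all small $\varepsilon$.*
- *If $d>0$, then $r\sim\sigma\varepsilon^{m/2}\sqrt{D/\varepsilon^m}$. Here the square root is a power series in $\varepsilon$ with constant term $\sqrt d$, and $\sigma$ is the sign of the leading coefficient of $a$.*

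*Proof.* Up to sign, both bounds in (4) have the form $\sqrt{(D^{[M]}+O(\varepsilon^{M+1}))_+}$. If $D=0$, they are $O(\varepsilon^{(M+1)/2})$. If $d<0$ and $M\ge m$, they vanish for small $\varepsilon$.

If $d>0$, then $a\ne0$, and for large $M$ both numbers $a^{[M]}\pm C\varepsilon^{M+1}$ have sign $\sigma$ when $\varepsilon$ is small. Both bounds then equal
$$\sigma\varepsilon^{m/2}\sqrt{D^{[M]}/\varepsilon^m}+O(\varepsilon^{M+1-m/2}).$$
Since $M$ is arbitrary, the lemma follows. ∎

### The system at positive energy

Let $k>0$ be admissible. Put $\lambda=k^2+\varepsilon t$ and $q=t-V$, so that the eigenvalue equation reads $u''+k^2u=-\varepsilon qu$. For a nonzero real solution $u$, set
$$z=e^{-ikx}(u'+iku).$$
Then $z'=-\varepsilon que^{-ikx}$ and $u=k^{-1}\operatorname{Im}(e^{ikx}z)$. Hence $z'=\varepsilon Az$, where
$$Az=\frac{i}{2k}(qz+p\bar z),\qquad p=-q\,e_{-k}.\tag{5}$$
By (F1), Lemmas 1 and 2 apply. Since $B_1=\langle A\rangle$, we have
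$$r=\rho(k^2+\varepsilon t,\varepsilon)-k,\qquad 2ka_1=t-\tau,\qquad 2kb_1=V_k.\tag{6}$$

## 3. Proof of Theorem 1

By (F2) and (2), the level set $\{\rho=k\}$ is a nonempty compact interval whose interior is a gap. Its ends are $E_\pm=k^2+\varepsilon t_\pm$ with $|t_\pm|\le K$. Fix $M$ and apply (4) for $|t|\le K+1$.

At $t=t_+$ we have $r=0$, so the lower bound in (4) gives $a^{[M]}-C\varepsilon^{M+1}\le|b^{[M]}|$. For $t>t_+$ we have $r>0$, so the upper bound gives $a^{[M]}+C\varepsilon^{M+1}>|b^{[M]}|$. Letting $t\downarrow t_+$, and arguing symmetrically at $t_-$, we get
$$a^{[M]}=\pm|b^{[M]}|+O(\varepsilon^{M+1})\qquad\text{at }t=t_\pm .$$
Multiply by $2k/\varepsilon$ and use (6). This gives
$$t_\pm=\tau+\varepsilon f(t_\pm,\varepsilon)\pm\big|\nu+\varepsilon h(t_\pm,\varepsilon)\big|+O(\varepsilon^M),\tag{7}$$
where $f$ is a real polynomial and $h$ is a complex one. In particular $t_\pm=\tau\pm|\nu|+O(\varepsilon)$.

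The modulus of a complex polynomial in $\varepsilon$ has a Taylor expansion as $\varepsilon\downarrow0$. Indeed, a nonzero polynomial equals $\varepsilon^nc(\varepsilon)$ with $c(0)\ne0$, and $|c(\varepsilon)|$ is smooth near $0$.

Suppose that $t_\pm$ equals a polynomial in $\varepsilon$ up to $O(\varepsilon^j)$, with $j<M$. Substituting this polynomial changes the right side of (7) by $O(\varepsilon^{j+1})$. By the previous paragraph, $t_\pm$ then equals a polynomial up to $O(\varepsilon^{j+1})$. By induction this holds up to $O(\varepsilon^M)$, and $M$ is arbitrary. ∎

## 4. Proof of Theorem 2

Part (a) follows from (2). For (b) and (c) we use (5) with $t=0$, so that $q=-V$.

### Part (b)

Consider the maps $z\mapsto\alpha z+\beta\bar z$ with $\alpha,\beta\in\mathcal A$, where $\alpha$ has frequencies in $\Gamma$ and $\beta$ has frequencies in $\Gamma-k$. This class contains $I$ and $A$, and is closed under sums, $J$ and $\langle\cdot\rangle$. It is also closed under composition, because
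$$(\alpha_1,\beta_1)\circ(\alpha_2,\beta_2)=(\alpha_1\alpha_2+\beta_1\bar\beta_2,\ \alpha_1\beta_2+\beta_1\bar\alpha_2).$$
So it contains every $B_n$. Since $0\notin\Gamma-k$, the constants $b_n$ all vanish. As $R(\alpha,0)=\alpha$, inequality (4) says that $\rho\sim k+a$.

### Part (c)

By Lemma 2, we only need the first terms of $D$. We have $P_1z=\frac{i}{2k}\big((Jq)z+(Jp)\bar z\big)$, so
$$B_2z=-\frac1{4k^2}\Big(\langle qJq-pJ\bar p\rangle z+\langle qJp-pJq\rangle\bar z\Big).$$
Here $q_\theta=-V_\theta$ and $p_\theta=V_{\theta+k}$. Using $\langle fJh\rangle=\sum_{\theta\ne0}f_{-\theta}h_\theta/(2i\theta)=-\langle hJf\rangle$, we find
$$2ka_2=\frac1{4k}\sum_{\theta\ne k}\frac{|V_\theta|^2}{\theta-k}=-s-\frac{\tau^2+|\nu|^2}{4k^2},$$
$$2kb_2=\frac1{2k}\sum_{\theta\ne0}\frac{V_\theta V_{k-\theta}}{\theta}=g+\frac{\tau\nu}{2k^2}.$$
For the last equality in each line, insert $\frac{k}{\theta(k-\theta)}=\frac1\theta+\frac1{k-\theta}$ in the definitions of $s$ and $g$. Then use $\sum_{\theta\ne0}|V_\theta|^2/\theta=0$ for $s$, and the symmetry $\theta\leftrightarrow k-\theta$ for $g$.

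Together with $2ka_1=-\tau$ and $2kb_1=\nu$, this gives
$$4k^2D=(\tau^2-|\nu|^2)\Big(\varepsilon^2+\frac{\tau\varepsilon^3}{2k^2}\Big)+2\Delta\varepsilon^3+O(\varepsilon^4).$$
When $\tau=\nu=0$, it gives
$$4k^2D=(s^2-|g|^2)\varepsilon^4+O(\varepsilon^5).$$
Every row of the table, and the sign of $c_0$, now follows from Lemma 2. (A locked $\rho$ has, in particular, type $\infty$.)

### Part (d)

Put $\delta=\sqrt\varepsilon$ and $z=u'+i\delta u$. The equation $u''=\varepsilon Vu$ becomes
$$z'=\delta Az,\qquad A=\begin{pmatrix}0&V\\1&0\end{pmatrix}.$$
Apply Lemma 2 with small parameter $\delta$. By (F1), $r=\rho(0,\varepsilon)$. In terms of the entries of the formal series $\mathsf B=\sum\delta^nB_n$,
$$D=-\mathsf B_{12}\mathsf B_{21}-\tfrac14(\mathsf B_{11}-\mathsf B_{22})^2 .$$
By induction in (3), $P_n$ and $B_n$ are diagonal for even $n$ and off-diagonal for odd $n$. Hence $D$ is a series in $\delta^2=\varepsilon$. From $B_1=\langle A\rangle$ we get $D=-\tau\delta^2+O(\delta^4)$. Since $\rho\ge0$, this settles the cases $\tau\ne0$.

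If $\tau=0$, then (3) gives, in turn,
$$P_1=\begin{pmatrix}0&JV\\0&0\end{pmatrix},\quad B_2=0,\quad P_2=\begin{pmatrix}-J^2V&0\\0&J^2V\end{pmatrix},\quad B_3=\begin{pmatrix}0&-\gamma\\0&0\end{pmatrix},$$
where $\gamma=-\langle VJ^2V\rangle=\sum_{\theta\ne0}|V_\theta|^2/(4\theta^2)>0$. So $D=\gamma\delta^4+O(\delta^6)$, and the claim holds with $c_0=\sqrt\gamma$. ∎

## 5. Proof of Theorem 3

### Part (a)

By Theorem 2, every point of $\mathcal S$ is the square of a non-admissible $k>0$. Fix such a $k$ and any $\omega>\omega_0$. For infinitely many $m$ there are $\theta\in\Theta_m$ and an integer $|n|\le m$ with
$$0<|\theta+nk|<m^{-\omega},$$
since otherwise $\Theta\cup\{\pm k\}$ would be Diophantine. As $\Theta$ is Diophantine, $n\ne0$ when $m$ is large.

Thus, for infinitely many $m$, the number $k$ lies within $m^{-\omega}$ of one of the $O(m^{l+1})$ points $-\theta/n$. The series $\sum_m m^{l+1-\omega d}$ converges for $d>(l+2)/\omega$. So the non-admissible $k$ form a set of Hausdorff dimension at most $(l+2)/\omega$. Let $\omega\to\infty$, and note that squaring is locally Lipschitz.

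### Part (b)

For $n\ge1$, let $F_n$ be the set of $\lambda>0$ for which some $c\in[-n,n]$ satisfies
$$|\rho(\lambda,\varepsilon)-\sqrt\lambda-c\varepsilon|\le n\varepsilon^{1+1/n}\qquad\text{for all }0<\varepsilon\le1/n.$$
Every $\lambda$ satisfying (1) lies in some $F_n$. Each $F_n$ is closed in $(0,\infty)$, by (F2) and compactness of $[-n,n]$.

Suppose that $F_n$ contains an open interval $U$. On $U$, the coefficient $c=c(\lambda)$ is the uniform limit of the continuous functions $(\rho(\lambda,\varepsilon)-\sqrt\lambda)/\varepsilon$, so it is continuous. Choose $k>0$ with $k^2\in U$ and $\nu=V_k\ne0$. By Theorem 1, both edges $E_\pm$ lie in $U$ for small $\varepsilon$, and
$$k=\rho(E_\pm,\varepsilon)=\sqrt{E_\pm}+c(E_\pm)\varepsilon+o(\varepsilon)=k+\Big(\frac{\tau\pm|\nu|}{2k}+c(k^2)\Big)\varepsilon+o(\varepsilon).$$
The bracket must vanish for both signs, which contradicts $\nu\ne0$.

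So each $F_n$ is nowhere dense. By Baire's theorem, $(0,\infty)\setminus\bigcup_nF_n$ is a dense $G_\delta$ set, and is uncountable.

Finally, (2) gives $\rho-\sqrt\lambda=O(\varepsilon)$ for $\lambda>0$. Hence a power expansion of $\rho-\sqrt\lambda$ with remainder $O(\varepsilon^2)$ contains no exponent below $1$, and so implies (1). Every positive $\lambda\notin\bigcup_n F_n$ therefore belongs to $\mathcal S$. ∎

## 6. Comparison with the printed statements

This section is not needed for the proofs above.

**The shift and the sign.** Theorem 2.1 of [PS] omits the term $\tau\varepsilon$ from the edges. Theorem 2.3 there states that $c_0$ in the resonant cases is always negative.

Both points need the corrections made above. Take $V=2\cos2x-1$ and $k=1$, so that $\tau=-1$, $\nu=1$ and $\Delta=1/8$. (The normalisation of $V$ in [PS] only rescales $\varepsilon$.) The classical expansions for Mathieu's equation give
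$$E_\pm=1-\varepsilon\pm\varepsilon-\varepsilon^2/8+O(\varepsilon^3).$$
The shift is present, and $\lambda=1$ lies above the gap. Hence $\rho(1,\varepsilon)>1$ and $c_0>0$.

**Oscillation when $\tau=0$.** Theorem 3(b) rules out a power expansion with remainder $o(\varepsilon^2)$, which is the conclusion of [PS, Theorem 4.9].

It also gives the oscillation described in [PS, Remark 2.5]. If $\tau=0$, the open sets
$$\{\lambda>0:|\rho(\lambda,\varepsilon)-\sqrt\lambda|<\varepsilon^3\text{ for some }0<\varepsilon<1/n\}$$
are dense, by the first row of the table. So for a residual set of $\lambda$, the ratio $|\rho-\sqrt\lambda|/\varepsilon^2$ has lower limit $0$ and upper limit $\infty$.

**The remainder in (1) cannot be replaced by $o(\varepsilon)$.** For every $k>0$, admissible or not,
$$\rho(k^2,\varepsilon)=k+\frac{R(-\tau,V_k)}{2k}\,\varepsilon+o(\varepsilon).\tag{8}$$
For trigonometric polynomials this follows from (4) with $M=1$, since $R$ is continuous and positively homogeneous. For general $V$, choose trigonometric polynomials $V^-\le V\le V^+$ arbitrarily close to $V$ in the uniform norm, and use (F3) and the continuity of $R$.

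Consequently the auxiliary claim in [PS, Theorem 4.10], that for $\tau\ne0$ even an expansion with remainder $o(\varepsilon)$ can fail, is not correct. The main theorem deduced from it is true: Theorem 3 proves it for every $\tau$.
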